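\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ARV}{\mathsf{ARV}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\Hb}{\overline H}

\title{The exact region of Spearman's rho, the two rank convexities and
arachnitude, with an application to the Average Rectangular Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spearman's rho, the two rank convexities and the arachnitude of a bivariate
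copula form the $2\times2$ matrix of its Legendre rank correlations. Anzilli
and Durante found the exact region of the two diagonal entries, which is
equivalent to the region of the average rectangular volume ($\ARV$) and
Spearman's rho. We determine the exact region of the whole matrix. For every
linear combination of the four entries we construct all maximizing copulas.
If the matrix of weights is nonsingular, there is exactly one, and it is
supported on finitely many line segments and hyperbolic arcs. Every proper
face of the region is a point or a segment, and a matrix in the region
determines its copula if and only if it is an extreme point. The
$(\ARV,\rho)$ region and the regions relating Spearman's rho and Blest's
coefficients are planar projections of this body. In particular, the copulas
on the upper and lower boundaries of the $(\ARV,\rho)$ region are unique.
The proof solves the optimal transport problem between uniform laws for every
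polynomial cost of degree at most two in each variable.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the Legendre expansion of a bivariate copula, four coefficients have degree
at most two in each variable. The coefficient $\rho_{11}$ is Spearman's rho.
The \emph{rank convexities} $\rho_{12}$ and $\rho_{21}$ detect a U-shaped
dependence of one variable on the other. The \emph{arachnitude} $\rho_{22}$
detects a concentration of mass along both diagonals. The last three indices
come from the actuarial literature \cite{Androschuck,Shaw}, and a general
theory is developed in \cite{MNS}. They also occur under other names. The
average rectangular volume of \cite{AD1} equals $(5+\rho_{22})/45$, see
\cite{AD}, and Blest's coefficient is $\nu=\rho_{11}-\rho_{21}/\sqrt{15}$.

The values that several such indices can take on one copula form their
\emph{exact region}. Known examples include the region of Kendall's tau and
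Spearman's rho \cite{SPT}, the regions of Spearman's rho with the footrule and
with Gini's gamma \cite{AR,ARS}, and some regions of three indices, such as
the one in \cite{KLMS}.

For the four coefficients above, the results we know of concern one or two
linear combinations at a time. McNeil, Ne\v slehov\'a and Smith \cite{MNS}
give sharp bounds for the correlation of a function of one rank with a
function of the other. Rockel \cite{R1,R2} determines the three pairwise
regions of Spearman's rho, $\nu$ and the symmetrized version of $\nu$. None of
these three involves $\rho_{22}$. Anzilli and Durante \cite{AD} determine the
$(\ARV,\rho)$ region, and hence the region of $(\rho_{11},\rho_{22})$. Their
proof folds the unit square about its center, which discards the rank
convexities.

Here we determine the full four-dimensional region $\K$
(Theorem~\ref{thm:main}). For every nonzero real $2\times2$ matrix $w$ we
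find all copulas that maximize
\[
w_{11}\rho_{11}+w_{12}\rho_{12}+w_{21}\rho_{21}+w_{22}\rho_{22}.
\]
This gives every supporting hyperplane of $\K$, every boundary point, and
every copula that attains a boundary point. The main theorem of \cite{AD}
corresponds to diagonal $w$, and the three regions of \cite{R1,R2} correspond
to three planes of matrices with $w_{22}=0$. For diagonal $w$ we obtain in
addition the uniqueness of the extremal copulas, which is not addressed in
\cite{AD}. We also show that $\K$ cannot be recovered by testing the
coefficients three at a time (Proposition~\ref{prop:triples}).

Several ingredients come from earlier work. Pairs of hyperbolic branches, the
factorization of the derivative of the duality slack, and the selection of
parameters through continuity of the potential are taken from \cite{AD},
where the configuration is symmetric. Ordinal sums of $W$ and $M$ are shown to
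be optimal for symmetric cubic costs in \cite{R2}; see also \cite{Plakhov} for
convex--concave functions of a sum. Weights of rank one are handled by
rearrangement, as in \cite{MNS,R1}. The new points are the constructions
without symmetry, for both signs of $w_{22}$, the argument that glues two
unequal blocks, and a short uniqueness proof for all nonsingular weights.

Section~\ref{sec:prelim} reduces the problem to normal forms, and
Section~\ref{sec:families} introduces the extremal families. The main result
is in Section~\ref{sec:main} and its applications are in
Section~\ref{sec:appl}. Section~\ref{sec:concl} contains final comments.
Optimality and uniqueness are proved in Appendix~\ref{app}.

\section{Preliminary definitions and normal forms}\label{sec:prelim}

We write $(U,V)\sim C$ if the copula $C$ is the distribution function of
$(U,V)$. As usual, $M$ and $W$ are the comonotone and countermonotone copulas.
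Let $\Lambda_j$ be the orthonormal Legendre polynomials on $[0,1]$, so that
\[
\Lambda_1(u)=\sqrt3\,(2u-1),\qquad
\Lambda_2(u)=\tfrac{\sqrt5}{2}\bigl(3(2u-1)^2-1\bigr).
\]
Put $\rho_{ij}(C)=\E[\Lambda_i(U)\Lambda_j(V)]$ and
\[
R(C)=\bigl(\rho_{ij}(C)\bigr)_{i,j=1,2},\qquad
\K=\{R(C):C\text{ is a copula}\}\subseteq\R^{2\times2}.
\]
With $X=2U-1$ and $Y=2V-1$ we have
\begin{equation}\label{eq:moments}
\begin{aligned}
\rho_{11}&=3\,\E[XY],&\rho_{12}&=\tfrac{3\sqrt{15}}2\,\E[XY^2],\\
\rho_{21}&=\tfrac{3\sqrt{15}}2\,\E[X^2Y],\qquad&
\rho_{22}&=\tfrac{45}4\,\E[X^2Y^2]-\tfrac54 .
\end{aligned}
\end{equation}
The map $R$ is affine and weakly continuous, so $\K$ is convex and compact.
The densities $1+\sum_{i,j=1}^2\varepsilon_{ij}\Lambda_i(u)\Lambda_j(v)$ with
small $\varepsilon_{ij}$ show that $0$ is an interior point of $\K$.

The flip $U\mapsto1-U$ changes the sign of the first row of $R$. The flip
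$V\mapsto1-V$ changes the sign of the first column, and exchanging $U$ and $V$
transposes $R$. These symmetries act in the same way on the weights $w$ in the
problem
\begin{equation}\label{eq:problem}
\text{maximize}\quad\langle w,R(C)\rangle=\sum_{i,j}w_{ij}\rho_{ij}(C)
\quad\text{over all copulas }C.
\end{equation}

It is convenient to move the square. A \emph{coupling} on a square
$\Omega=[A',A]\times[B',B]$ is a measure whose marginals are the Lebesgue
measures of the two sides. After an increasing affine change of each
coordinate and a normalization of the mass, couplings are the same as copulas.
By \eqref{eq:moments}, problem \eqref{eq:problem} consists in maximizing the
integral of a polynomial cost $c$ whose mixed derivative is
\begin{equation}\label{eq:mw}
m_w=3\bigl(w_{11}+\sqrt{15}\,w_{21}X+\sqrt{15}\,w_{12}Y+15\,w_{22}XY\bigr).
\end{equation}
Since the marginals are fixed, the maximizers depend only on the mixed
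derivative, up to a positive factor.

Suppose that $\det w\ne0$ and $w_{22}\neq0$. After a flip we may assume
$\det w<0$. Put
\begin{equation}\label{eq:normal}
x=X+\frac{w_{12}}{\sqrt{15}\,w_{22}},\qquad
y=Y+\frac{w_{21}}{\sqrt{15}\,w_{22}},\qquad
k=-\frac{\det w}{15\,w_{22}^2}>0 .
\end{equation}
Then $m_w=45w_{22}(xy-k)$, and $(x,y)$ ranges over a square $\Omega$ of side
$2$. Every $w\ne0$ therefore falls into one of the following types, in which
$m$ denotes the normalized mixed derivative.

\begin{description}
\item[Type I:] $\det w\ne0$ and $w_{22}<0$. Here $m=k-xy$ on $\Omega$.
\item[Type II:] $\det w\ne0$ and $w_{22}>0$. Here $m=xy-k$ on $\Omega$. By
flipping both coordinates and by transposing, we arrange that $A+B'\ge0$ and
$\delta:=B-A\ge0$.
\item[Type III:] $\det w\ne0$ and $w_{22}=0$. By the symmetries we arrange
that $w_{21}\ge w_{12}>0$. In the coordinates $(x,y)=(U,V)$ on
$\Omega=[0,1]^2$,
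\[
m=x+\beta y-\gamma,\qquad \beta=\frac{w_{12}}{w_{21}}\in(0,1],\qquad
\gamma=\frac{1+\beta}2-\frac{w_{11}}{2\sqrt{15}\,w_{21}} .
\]
\item[Type IV:] $w$ has rank one.
\end{description}

In Types I and II we use the set
\[
H=\{(x,y):x>0,\ xy>k\}
\]
and its closure $\Hb$. Both sets are convex, and both are stable under
increasing either coordinate. Moreover $\{xy>k\}=H\cup(-H)$.

\section{Four families of copulas}\label{sec:families}

We construct one family for each type. A segment of slope $\pm1$ always
carries the measure that projects to Lebesgue measure. For $e\in\R$, a
\emph{fork} with tip at height $e$ consists of the two branches
\begin{equation}\label{eq:fork}
t\mapsto(\xi_\pm(t),t),\qquad \xi_\pm(t)=\frac kt\pm\frac{e-t}2,
\qquad\text{with masses}\quad
\omega_\pm(t)\,dt=\Bigl(\frac12\pm\frac k{t^2}\Bigr)dt .
\end{equation}
Here $t$ runs through a subinterval of $[\sqrt{2k},\infty)$ with endpoint $e$.
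Since $\omega_\pm=\mp\xi_\pm'\ge0$ and $\omega_++\omega_-=1$, both marginals
of a fork are Lebesgue measures on intervals.

\subsection{Family I: ordinal sums of corner blocks}\label{subsec:I}

Assume first that $(A,B)\in H$. For $L\ge0$ let $(a,b)=(A-L,B-L)$ and
\begin{equation}\label{eq:pq}
p=\min\{s\ge0:(a+\tfrac s2,B-s)\in\Hb\},\qquad
q=\min\{s\ge0:(A-s,b+\tfrac s2)\in\Hb\},
\end{equation}
whenever these sets are nonempty. Put
\[
a_1=a+p,\quad B_1=B-p,\quad b_1=b+q,\quad A_1=A-q,\quad n=L-p-q,\quad
\sigma=a+B .
\]
If $aB\ge k$, then $p=0$. Otherwise, when $p$ exists,
\begin{equation}\label{eq:B1}
B_1=a+\tfrac B2+\sqrt{\bigl(a+\tfrac B2\bigr)^2-2k}\ \ge\sqrt{2k},
\qquad (a+a_1)B_1=2k .
\end{equation}
Thus $p$ exists and is continuous for $0\le L\le L_p$, where $L_p=A-k/B$ if
$B^2\le2k$, and $L_p=A+B/2-\sqrt{2k}$ otherwise. In both cases
\begin{equation}\label{eq:Lp}
(a+a_1)B_1=2k\quad\text{and}\quad B_1^2\le2k\qquad\text{at }L=L_p .
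\end{equation}
The transposed statements hold for $q$, with a threshold $L_q$. For small $L$
we have $p=q=0$. Let $\bar L$ be the least $L>0$ at which $n=0$ or
$L\in\{L_p,L_q\}$.

For $0<L\le\bar L$, the \emph{upper block} of side $L$ is the coupling on
$[a,A]\times[b,B]$ that consists of the following pieces
(Figure~\ref{fig}):
\begin{itemize}
\item the segment of $x+y=\sigma$ from $(a_1,B_1)$ to $(A_1,b_1)$;
\item if $p>0$, the fork with $e=B$ and $t\in[B_1,B]$, whose branches start at
$\xi_-(B_1)=a$ and $\xi_+(B_1)=a_1$;
\item if $q>0$, the transpose of the fork with $e=A$ and $t\in[A_1,A]$.
\end{itemize}
Its support is connected and contains $(a,B_1)$ and $(A_1,b)$. By
\eqref{eq:pq}, the segment lies in $\Hb$, and
\begin{equation}\label{eq:signs}
a+a_1>0,\qquad b+b_1>0,\qquad 0<a_1\le A_1,\qquad 0<b_1\le B_1 .
\end{equation}
The numbers $a$ and $b$ may have either sign.

\begin{figure}[t]
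\centering
\begin{tikzpicture}[scale=4.2,font=\small]
\fill[gray!20] (0,0)--(.78,0)--(.78,.22)--(.22,.78)--(0,.78)--cycle;
\draw (0,0) rectangle (1,1);
\draw[dotted] (.22,0)--(.22,.78) (0,.22)--(.78,.22);
\draw[very thick] (.22,.78)--(.78,.22);
\foreach \s in {-1,1}{
\draw[very thick,domain=.78:1,variable=\t] plot ({.0858/\t+(\s)*(1-\t)/2},{\t});
\draw[very thick,domain=.78:1,variable=\t] plot ({\t},{.0858/\t+(\s)*(1-\t)/2});}
\node[below] at (0,0) {$a$};\node[below] at (.22,0) {$a_1$};
\node[below] at (.78,0) {$A_1$};\node[below] at (1,0) {$A$};
\node[left] at (0,0) {$b$};\node[left] at (0,.22) {$b_1$};
\node[left] at (0,.78) {$B_1$};\node[left] at (0,1) {$B$};
\end{tikzpicture}
\caption{The support of an upper block with $p,q>0$. The polygon $\mathcal P$
is shaded.}\label{fig}
\end{figure}

The side of the block will be selected by the function
\[
g(L)=\int_{\mathcal P}(xy-k)\,dx\,dy,\qquad
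\mathcal P=\bigl([a,A_1]\times[b,B_1]\bigr)\cap\{x+y\le\sigma\}.
\]
Explicitly,
\[
g(L)=(L-p)(L-q)\Bigl(\frac{(a+A_1)(b+B_1)}4-k\Bigr)
-\frac{n^2}2\Bigl(A_1B_1-\frac{n(A_1+B_1)}3+\frac{n^2}{12}-k\Bigr).
\]

\begin{lemma}\label{lem:g}
The function $g$ is positive for small $L>0$, and $g(\bar L)\le0$.
\end{lemma}

\begin{proof}
For small $L$ we have $\mathcal P\subseteq H$. Now let $L=\bar L$. If $n=0$,
then $\mathcal P$ is a rectangle of area $pq$. When $pq>0$, its center is
$(k/B_1,k/A_1)$ and $A_1B_1=a_1B_1>k$. Hence $g\le0$.

Otherwise we may assume, by transposition, that $L=L_p$. The horizontal
section of $\mathcal P$ at a height $y\in[b_1,B_1]$ has midpoint
$z(y)=k/B_1+(B_1-y)/2>0$. By \eqref{eq:Lp}, the product $yz(y)$ increases for
$y\le B_1$, so $yz(y)\le k$. The sections below $b_1$ have midpoint $z(b_1)$,
and $yz(b_1)\le k$ there. So $xy-k$ has a non-positive integral on every
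section.
\end{proof}

Write $g_+=g$, and let $L_+$ be its first zero in $(0,\bar L]$. If
$(A,B)\notin H$, put $L_+=0$. Applying the construction to the corner
$(-A',-B')$ and reflecting through the origin, we obtain \emph{lower blocks}
at $(A',B')$, a function $g_-$ and a number $L_-$. Choose the sides $(L,L')$
by the first of the following rules that applies.
\begin{enumerate}[label=(I.\arabic*),leftmargin=3.2em]
\item If $L_++L_-\le2$, take $(L,L')=(L_+,L_-)$.
\item If $L_+\ge2$, take $(L,L')=(2,0)$. Otherwise, if $L_-\ge2$, take
$(L,L')=(0,2)$.
\item Take $L\in(2-L_-,L_+)$ with $g_+(L)=g_-(2-L)$, and put $L'=2-L$.
\end{enumerate}
In (I.3) a solution exists, because $g_+(L)-g_-(2-L)$ is positive at the left
end of the interval and negative at the right end.

The coupling of Family~I is the ordinal sum of the lower block of side $L'$, a
diagonal segment on a square of side $2-L-L'$, and the upper block of side
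$L$. Pieces of side $0$ are omitted.

\begin{remark}\label{rem:AD}
Let $\Omega=[-1,1]^2$ and $k=\kappa/2$. In the notation of \cite{AD}, the
non-diagonal part of $D_{b,c}$ is the upper block with $a=b$ and $A_1=B_1=c$,
and the polynomial $P(b,c)$ equals $-24g$. The first two families of that
paper fall under rule (I.1), and the third, for $c^*<c<1$, falls under rule
(I.3).
\end{remark}

\subsection{Family II: nested couplings}\label{subsec:II}

Let $r:[B',B]\to[A',A]$ be continuous and piecewise smooth, with
$0\le r'\le1$ and $r(B)=A$. Put $l(y)=r(y)-(y-B')$. The intervals
$I_y=[l(y),r(y)]$ increase from a point to $[A',A]$. Hence
\[
\int f\,dN_r=\int_{B'}^B\bigl[r'(y)f(r(y),y)+(1-r'(y))f(l(y),y)\bigr]\,dy
\]
defines a coupling $N_r$, which matches $I_y$ with $[B',y]$ for every $y$.
The choice $r\equiv A$ gives $W$, and $r(y)=y-\delta$ gives $M$.

For a problem of Type II we choose $r$ with the help of the concave function
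\[
Q_\sigma(x,y)=\frac{\sigma(x+y)}6+\frac{\sigma^2}{12}-\frac{(x-y)^2}4
=xy-\frac{s(x+y)}3+\frac{s^2}{12},\qquad s=x+y-\sigma .
\]
This is the mean of the product of the coordinates over the triangle with
vertices $(x,y)$, $(x-s,y)$ and $(x,y-s)$. Let $z_*=\max\{A',-B'\}$. For
$z\in[z_*,A]$ put $\sigma=z+B'\ge0$, let $\eta(z)$ be the point of
$[B',z+\delta]$ nearest to $z+\sigma/3$, and set $F(z)=Q_\sigma(z,\eta(z))$.

The point $\eta(z)$ maximizes $Q_\sigma(z,\cdot)$ on $[B',z+\delta]$. Also
$\eta(z)\ge z$, so $\partial_xQ_\sigma(z,\eta(z))\ge0$. By concavity,
\begin{equation}\label{eq:Fmax}
F(z)=\max\bigl\{Q_\sigma(x,y):A'\le x\le z,\ B'\le y\le z+\delta\bigr\}.
\end{equation}
The coupling of Family~II is given by the first of the following rules that
applies.
\begin{enumerate}[label=(II.\arabic*),leftmargin=3.4em]
\item If $F(A)\le k$, take $W$.
\item If $(A',B')\in\Hb$, take $M$.
\item Take $x_0\in(z_*,A)$ with $F(x_0)=k$. Put $y_0=\eta(x_0)$ and
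$\zeta(t)=k/t+(t-B')/2$, and take $N_r$ with
\[
r(y)=\begin{cases}
\max\{x_0,\,y-\delta\}&\text{if }y_0=x_0+\delta,\\
\min\bigl\{A,\max\{\zeta(\max\{y,y_0\}),\,y-\delta\}\bigr\}
&\text{if }y_0<x_0+\delta .
\end{cases}
\]
\end{enumerate}
In (II.3) a solution $x_0$ exists because $F(z_*)<k<F(A)$. Indeed,
$F(z_*)\le0$ if $z_*=-B'$, and $F(z_*)=A'B'<k$ if $z_*=A'>-B'$.

\begin{lemma}\label{lem:II}
In case \textup{(II.3)}, put $n=y_0-B'$. Then $x_0>0$, $y_0>0$ and
\begin{equation}\label{eq:edges}
y_0\bigl(x_0-\tfrac n2\bigr)\ge k,\qquad x_0(B'+y_0)\ge2k .
\end{equation}
If $y_0<x_0+\delta$, then $\zeta(y_0)=x_0$ and $y_0^2\ge2k$.
\end{lemma}

\begin{proof}
Let $\sigma=x_0+B'>0$. Since $y_0\ge x_0$ and $y_0\ge B'$, we have $y_0>0$.
The equations $k=Q_\sigma(x_0,y_0)$ and $n=x_0+y_0-\sigma$ give
\[
y_0\bigl(x_0-\tfrac n2\bigr)-k=\tfrac n4\bigl(\tfrac\sigma3+x_0-y_0\bigr),
\qquad
x_0\bigl(y_0-\tfrac n2\bigr)-k=\tfrac n4\bigl(\tfrac\sigma3+y_0-x_0\bigr).
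\]
If $n>0$, then $x_0\le y_0\le x_0+\sigma/3$. This proves \eqref{eq:edges}, and
hence $x_0>0$.

If $y_0<x_0+\delta$, then $y_0=\max\{B',x_0+\sigma/3\}$. The first right-hand
side then vanishes, which means that $\zeta(y_0)=x_0$. Finally,
$y_0\ge x_0+\sigma/3$ reads $2y_0\ge4x_0-n$, and
$4x_0-n\ge4(x_0-\frac n2)=4k/y_0$.
\end{proof}

By the lemma, $r$ is admissible and equals $x_0$ on $[B',y_0]$. From bottom to
top, the support consists of an anti-diagonal segment, part of a fork with
$e=B'$, and a diagonal or anti-diagonal segment. Some of these pieces may be
absent.

\subsection{Family III: straight branches}

For a problem of Type III we take the nested coupling $N_r$ on $[0,1]^2$ with
\[
r(y)=\begin{cases}
\min\bigl\{1,\max\{y,\ \gamma+(\tfrac12-\beta)y\}\bigr\}
&\text{if }0<\beta<\tfrac12,\\[1mm]
\min\bigl\{1,\max\{y,\ 3\gamma/(2+2\beta)\}\bigr\}
&\text{if }\tfrac12\le\beta\le1 .
\end{cases}
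\]

\subsection{Family IV: weights of rank one}\label{subsec:IV}

If $w$ has rank one, then $\langle w,R(C)\rangle=\E[f_1(U)f_2(V)]$, where
$f_1$ and $f_2$ are non-constant polynomials of degree at most two. For
$t\in(0,1)$, let $u_1(t)\le u_2(t)$ be the points of $[0,1]$ at which $f_1$
equals the $t$-quantile of $f_1(U)$. They either coincide or are symmetric
about the vertex of $f_1$. Define $v_1(t)\le v_2(t)$ from $f_2$ in the same
way. For measurable $\theta:(0,1)\to[0,1]$, let $C_{w,\theta}$ be the copula
with measure
\[
\int_0^1\Bigl[\frac{\theta}2\bigl(\delta_{(u_1,v_1)}+\delta_{(u_2,v_2)}\bigr)
+\frac{1-\theta}2\bigl(\delta_{(u_1,v_2)}+\delta_{(u_2,v_1)}\bigr)\Bigr]dt .
\]
We write $C_{w,0}$ and $C_{w,1}$ for the constant choices $\theta\equiv0$ and
$\theta\equiv1$.

\section{The boundary of the region and the main result}\label{sec:main}

For nonsingular $w$, let $C_w$ be the copula obtained as follows. Reduce $w$
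to its normal form, take the coupling of Family I, II or III, and undo the
change of variables and the symmetries. The theorem shows in particular that
$C_w$ does not depend on any choice made on the way.

\begin{theorem}\label{thm:main}
Let $w$ be a nonzero real $2\times2$ matrix.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\det w\ne0$, then every copula $C$ satisfies
$\langle w,R(C)\rangle\le\langle w,R(C_w)\rangle$, with equality only for
$C=C_w$.
\item If $\det w=0$, the maximizers of $\langle w,R(C)\rangle$ are exactly the
copulas $C_{w,\theta}$. Their matrices fill the possibly degenerate segment
$[R(C_{w,0}),R(C_{w,1})]$. Each endpoint is attained by exactly one copula,
and every other point of the segment by infinitely many.
\end{enumerate}
Consequently,
\begin{align*}
\K&=\bigl\{Z\in\R^{2\times2}:\langle w,Z\rangle\le\langle w,R(C_w)\rangle
\text{ whenever }\det w\neq0\bigr\},\\
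\partial\K&=\{R(C_w):\det w\ne0\}\ \cup
\bigcup_{\operatorname{rank}w=1}[R(C_{w,0}),R(C_{w,1})].
\end{align*}
\end{theorem}

The proof is given in Appendix~\ref{app}. The entries of $R(C_w)$ are
elementary functions of the parameters of Section~\ref{sec:families}. Indeed,
segments contribute polynomials, and along a fork
\begin{equation}\label{eq:forkmoments}
\sum_\pm\omega_\pm\xi_\pm=\frac{ke}{t^2},\qquad
\sum_\pm\omega_\pm\xi_\pm^2=\frac{k^2(2e-t)}{t^3}+\frac{(e-t)^2}4 .
\end{equation}
The mixed moments follow by integrating these expressions against $t\,dt$ and
$t^2\,dt$.

\begin{corollary}\label{cor:extreme}
A matrix $Z\in\K$ is attained by exactly one copula if and only if it is an
extreme point of $\K$.
\end{corollary}

\begin{proof}
A boundary point lies in one of the faces described in Theorem~\ref{thm:main},
and it is extreme in $\K$ exactly when it is extreme in that face. This
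settles the boundary. An interior point can be written as
$Z=(1-\varepsilon)R(C)$ with $0<\varepsilon<1$. It is attained by
$(1-\varepsilon)C+\varepsilon D_t$ for every small $t$, where $D_t$ has
density $1+t\Lambda_3(u)\Lambda_3(v)$.
\end{proof}

\section{Average rectangular volume and rank convexity}\label{sec:appl}

Averaging a copula with its survival copula preserves $\rho_{11}$ and
$\rho_{22}$ and makes both rank convexities vanish. So the
$(\rho_{11},\rho_{22})$ region of \cite{AD} is both a projection of $\K$ and
its section by the plane $\rho_{12}=\rho_{21}=0$. Let $r^*(\alpha)$ be the
largest Spearman's rho of a copula with $\ARV=\alpha$. It is shown in
\cite{AD} that $r^*$ is defined on $[\frac{11}{120},\frac2{15}]$ and is
concave and strictly increasing there.

\begin{corollary}\label{cor:arv}
For every $\alpha\in[\frac{11}{120},\frac2{15}]$ there is exactly one copula
with $\ARV=\alpha$ and $\rho_{11}=r^*(\alpha)$. The same holds with
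$-r^*(\alpha)$ in place of $r^*(\alpha)$.
\end{corollary}

\begin{proof}
At an interior $\alpha$, the graph of $r^*$ has a supporting line of finite
positive slope. So the copulas in question maximize $\langle w,R\rangle$ for
some $w=\operatorname{diag}(1,-s)$ with $s>0$, and Theorem~\ref{thm:main}(i)
applies. At the two ends we use Theorem~\ref{thm:main}(ii) with
$w=\operatorname{diag}(0,\mp1)$. By \eqref{eq:segment} below, only $C_{w,1}$
maximizes $\rho_{11}$ on that face. A flip gives the last assertion.
\end{proof}

The next two examples involve all four coefficients.

\begin{example}\label{ex:power}
Every copula satisfies
\[
15\rho_{11}+\sqrt{15}\,|\rho_{12}+\rho_{21}|+\rho_{22}
\le16-30\Bigl(\frac{1-\rho_{11}}2\Bigr)^{5/3},
\]
and the bound is attained for each value of $\rho_{11}$. To see this, consider
Type II on $\Omega=[0,2]^2$, so that $(x,y)=(2U,2V)$. Here $F(z)=5z^2/12$. For
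$k=5s^2/3$ with $0<s\le1$, the maximizer is the ordinal sum of $W$ on
$[0,s]^2$ and $M$ on $[s,1]^2$. It has $\rho_{11}=1-2s^3$ and
$\E[U^2V^2]=\frac15-\frac{s^5}6$. Since the cost is $x^2y^2/4-kxy$, it
maximizes $\E[U^2V^2]$ among the copulas with the same $\rho_{11}$. It remains
to use the identity
\[
180\,\E[U^2V^2]=20+15\rho_{11}+\sqrt{15}\,(\rho_{12}+\rho_{21})+\rho_{22}
\]
and to flip both coordinates. The case $\rho_{11}=1$ is $C=M$.
\end{example}

\begin{example}\label{ex:log}
Every copula satisfies
\[
45\rho_{11}+2\sqrt{15}\,\rho_{12}+6\sqrt{15}\,\rho_{21}+2\rho_{22}
\le\frac{1445}{16}-\frac{405}4\log\frac32\approx49.259,
\]
with equality for exactly one copula. This weight is of Type II, with
$\Omega=[0,2]\times[2,4]$, $k=\frac32$ and $(x_0,y_0)=(\frac34,2)$. The
maximizer consists of the fork with $e=2$ and $t\in[2,3]$, followed by the
diagonal of $[1,2]\times[3,4]$. By \eqref{eq:forkmoments}, the integral of
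$x^2y^2/4-kxy$ over the fork is $-\frac{97}{240}-\frac94\log\frac32$. Over the
diagonal of $[0,1]\times[2,3]$ it is $-\frac{41}{30}$. The maximum exceeds
$\langle w,R(M)\rangle=47$ by $45$ times the difference of these integrals.
\end{example}

The four coefficients have to be tested jointly.

\begin{proposition}\label{prop:triples}
There is a matrix outside $\K$ any three entries of which are attained
simultaneously by a copula.
\end{proposition}

\begin{proof}
Otherwise $\K$ is the intersection of the four closed convex cylinders over
its three-dimensional coordinate projections. Every boundary point of $\K$
then lies on the boundary of one cylinder, and so maximizes some weight
$\tilde w\ne0$ with a zero entry.

Apply this to the maximizer $N_r$ of Example~\ref{ex:log}. For a continuous
cost, the support of an optimal coupling is cyclically monotone
\cite[Theorem~1.38]{Santambrogio}. In particular, exchanging the second
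coordinates of two support points cannot increase the sum of their costs. For
the points $(l(t),t)$ and $(r(t'),t')$ with $t,t'\in(2,3)$, this says that
$(t'-t)\,m_{\tilde w}\ge0$ at their midpoint. Letting $t'\to t$ from both
sides, we see that $m_{\tilde w}$ vanishes on an arc of the hyperbola $xy=k$.
Being a linear combination of $1,x,y,xy$, it is a multiple of $xy-k$. By
\eqref{eq:mw}, $\tilde w$ is then a multiple of the weight in
Example~\ref{ex:log}, which has no zero entry. This is a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

Theorem~\ref{thm:main} lists all sharp linear inequalities among Spearman's
rho, the rank convexities and arachnitude, together with their cases of
equality. Equivalently, it gives the joint region of $\ARV$, Spearman's rho,
Blest's coefficient and its transpose. The symmetric weights describe the
three-dimensional region of exchangeable copulas, since averaging a copula
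with its transpose symmetrizes $R$.

Like the planar description in \cite{AD}, ours is parametric. Each maximizer
is explicit once at most three piecewise algebraic equations in one unknown
have been solved, and we do not eliminate these parameters. The proof uses
that the mixed derivative of the cost is affine in each variable, so that
almost every point has at most two partners. It does not cover Legendre
correlations of higher degree.

\appendix
\section{Proof of the main result}\label{app}

For each of Families I--III we build Kantorovich potentials from the
first-order condition and show that the slack is non-negative. We then prove
uniqueness and treat weights of rank one.

\subsection{The slack of a candidate coupling}

Let $\pi$ be a coupling of Family I, II or III, and let $c$ be a polynomial
with $c_{xy}=m$. The support of $\pi$ is a finite union of strictly monotone
arcs. Apart from finitely many values, each $x$ has one or two partners $T(x)$
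in the support, and each $y$ has one or two partners $S(y)$. When there are
two, $m$ vanishes at the midpoint of the two support points. Since $m$ is
affine in each variable, $c_x(x,T(x))$ and $c_y(S(y),y)$ do not depend on the
choice of partner. Let $\phi$ and $\psi$ be primitives of these two functions,
and define the \emph{slack}
\[
G(x,y)=\phi(x)+\psi(y)-c(x,y).
\]
It is Lipschitz and is determined up to an additive constant. Off finitely
many vertical and horizontal lines,
\begin{equation}\label{eq:grad}
G_x=(T-y)\,m\Bigl(x,\frac{y+T}2\Bigr),\qquad
G_y=(S-x)\,m\Bigl(\frac{x+S}2,y\Bigr),
\end{equation}
where $T=T(x)$ and $S=S(y)$. In particular, $G$ is constant on each connected
component of the support.

We use two consequences of $G_{xy}=-m$. First, for any two points,
\begin{equation}\label{eq:rect}
G(x,y)+G(x',y')=G(x,y')+G(x',y)
+(x'-x)(y-y')\,m\Bigl(\frac{x+x'}2,\frac{y+y'}2\Bigr).
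\end{equation}
Second, suppose that the diagonal or the anti-diagonal of a square belongs to
the support and that $G=0$ on it. Then on that square
\begin{equation}\label{eq:tri}
G(x,y)=\int_{\Delta}m\quad\text{(diagonal)},\qquad
G(x,y)=-\int_{\Delta}m\quad\text{(anti-diagonal)}.
\end{equation}
Here $\Delta$ is the triangle bounded by the segment and by the horizontal and
vertical lines through $(x,y)$.

\begin{proposition}\label{prop:slack}
For every coupling of Family \textup{I}, \textup{II} or \textup{III}, the
additive constant can be chosen so that $G=0$ on the support and $G\ge0$ on
$\Omega$.
\end{proposition}

This implies that $\pi$ is optimal, because every coupling $\tilde\pi$
satisfies
\begin{equation}\label{eq:duality}
\int c\,d\pi-\int c\,d\tilde\pi=\int G\,d\tilde\pi\ge0 .
\end{equation}
We prove the proposition in the next two subsections.

\subsection{Optimality of Family I}

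Here $m=k-xy$. We denote the coordinates attached to the lower block by
$a',b',a_1',b_1',A_1',B_1'$, and the sizes of its forks by $p',q'$. Thus
\[
A'\le A_1'\le a_1'\le a'\le a\le a_1\le A_1\le A,
\]
and likewise in the second coordinate. If the upper block is absent, we put
$a=a_1=A_1=A$ and $b=b_1=B_1=B$, and similarly for the lower block. The
setting is invariant under transposition and under reflection through the
origin, so each statement below has transposed and reflected versions.

Normalize $G$ to vanish on the support of the upper block. Apply
\eqref{eq:rect} to $(a,B_1)$ and $(A_1,b)$, and \eqref{eq:tri} to
$(A_1,B_1)$. This gives
\[
G(a,b)=g_+(L).
\]
In the same way, $G(a',b')$ exceeds the value of $G$ on the support of the
lower block by $g_-(L')$. Under rule (I.1) these excesses vanish for the
blocks that are present. Under (I.3) they are equal, and $(a,b)=(a',b')$.
Under (I.2) there is only one block. So in every case we can make $G$ vanish
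on the whole support, and then $G(a,b)\ge0$ and $G(a',b')\ge0$.

\subsubsection{One fork and one block}

\begin{lemma}\label{lem:fork}
Suppose that $p>0$, and let $(x,y)\in\Omega$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $y\ge B_1$, then $G(x,y)\ge\min\{0,G(x,B_1)\}$.
\item For $t\in[B_1,B]$ we have $G(\xi_+(t),y)\ge G(\xi_-(t),y)$. In
particular, $G(a_1,y)\ge G(a,y)$.
\item If $x\in[a,a_1]$, $y\le B_1$ and $a(y+B_1)\le2k$, then
$G(x,y)\ge G(a,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $y>B_1$, formula \eqref{eq:grad} gives
$G_y=\frac y2(x-\xi_-(y))(x-\xi_+(y))$. The intervals $[\xi_-(y),\xi_+(y)]$
shrink from $[a,a_1]$ to a point. If $x\notin[a,a_1]$, then $G(x,\cdot)$
increases on $[B_1,B]$. Otherwise it decreases until it reaches a point of the
support, and increases afterwards.

(b) By \eqref{eq:rect}, and since $\xi_+(t)+\xi_-(t)=2k/t$,
\[
G(\xi_+(t),y)-G(\xi_-(t),y)=\frac{k(B-t)(t-y)^2}{2t}\ge0 .
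\]

(c) By (b), it suffices to show that $G_x\ge0$ at $x=\xi_-(t)$. By
\eqref{eq:grad}, this follows from $x(y+t)\le2k$. If $x\ge0$, then
$x(y+t)\le2xt\le2k$. If $x<0\le y+t$, the inequality is clear. If $x<0$ and
$y+t<0$, then $a\le x$ and $y+B_1\le y+t$ give $x(y+t)\le a(y+B_1)\le2k$.
\end{proof}

\begin{lemma}\label{lem:block}
We have $G\ge0$ on $[a,A]\times[b,B]$ and on $[A',a']\times[B',b']$.
\end{lemma}

\begin{proof}
We treat the upper block, which we may assume to be present. By
Lemma~\ref{lem:fork}(a) and its transpose, it suffices to consider
$[a,A_1]\times[b,B_1]$.

If $p>0$, the condition $a(y+B_1)\le2k$ holds for all $y\in[b,B_1]$. For
$a\ge0$ this follows from $aB_1<k$, and for $a<0$ it follows from
$y+B_1\ge b+b_1>0$. So Lemma~\ref{lem:fork}(c) applies throughout the
rectangle, and so does its transpose. The transpose reduces the problem to
$y\in\{b\}\cup[b_1,B_1]$. For such $y$ we claim that
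\begin{equation}\label{eq:claim}
G(x,y)\ge\min\{0,G(a,y)\},\qquad a\le x\le A_1 .
\end{equation}

For $x\le a_1$ this is Lemma~\ref{lem:fork}(c). Let $x^*=\min\{A_1,\sigma-y\}$,
so that $(x^*,y)$ belongs to the support. On $(a_1,x^*)$,
\[
G_x=(\sigma-x-y)\Bigl(k-\frac{x(\sigma-x+y)}2\Bigr).
\]
The first factor is non-negative. The second is convex in $x$. It is
non-positive at $x^*$, because the segment of the block and the point
$(A_1,\frac{b+b_1}2)$ lie in $\Hb$. Hence $G(\cdot,y)$ first increases and
then decreases on $[a_1,x^*]$, where either phase may be empty. So it is at
least $\min\{G(a_1,y),0\}$ there. For $x^*<x\le A_1$, the triangle in
\eqref{eq:tri} lies in $\Hb$, and so $G\ge0$. This proves \eqref{eq:claim}.

The transpose of \eqref{eq:claim}, with $x=a$, gives
$G(a,y)\ge\min\{0,G(a,b)\}=0$ for $y\in[b,B_1]$. The lemma follows.
\end{proof}

This settles rule (I.2). For the other two rules, Lemma~\ref{lem:fork}(a) and
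its symmetric versions reduce the problem to the rectangle
$[A_1',A_1]\times[B_1',B_1]$. By transposition, it is enough to treat the
middle square $[a',a]\times[b',b]$ and the part of this rectangle that lies
above and to the left of the three squares.

\subsubsection{Blocks separated by a diagonal segment}

Assume rule (I.1), so that $G(a,b)=G(a',b')=0$. We first show that
\begin{equation}\label{eq:edge}
\bigl(a,\tfrac{b+B_1}2\bigr)\notin H .
\end{equation}
If the upper block is absent, this holds by the definition of $L_+$. Otherwise
suppose that the point lies in $H$. Then $(a,B)\in H$, so $p=0$. Also
$A_1>a$, since otherwise $q=L>0$ and the point would be $(A_1,b+\frac q2)$,
which lies on the hyperbola. The midpoints of the vertical sections of
$\mathcal P$ now form the segment from our point to $(A_1,b+\frac q2)\in\Hb$.
By convexity $g_+(L)>0$, which contradicts $L=L_+$.

By symmetry, $(\frac{a'+A_1'}2,b')\notin-H$. Therefore the rectangle
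\[
D=\bigl[\tfrac{a'+A_1'}2,\,a\bigr]\times\bigl[b',\,\tfrac{b+B_1}2\bigr]
\]
meets neither $H$ nor $-H$, and $m\ge0$ on $D$. It contains the middle square,
so $G\ge0$ on that square by \eqref{eq:tri}. Now \eqref{eq:rect} gives
successively
\begin{align*}
G(x,y)&\ge G(x,b')+G(a',y)\ge0&&\text{on }[A_1',a']\times[b',b],\\
G(x,y)&\ge G(x,b)+G(a,y)\ge0&&\text{on }[A_1',a]\times[b,B_1],
\end{align*}
because in both cases the relevant midpoint lies in $D$. This settles rule
(I.1).

\subsubsection{Blocks in contact}

Assume rule (I.3). Then $(a',b')=(a,b)$, and by Lemma~\ref{lem:block} we have
$G\ge0$ on the lines $x=a$ and $y=b$. Since $L<L_+$ and $L'<L_-$, both blocks
contain a nondegenerate segment. We must show that $G\ge0$ on
$[A_1',a]\times[b,B_1]$.

\medskip\noindent
\emph{Step 1: $G\ge0$ on $E=[A_1',a_1']\times[b_1,B_1]$.}
By \eqref{eq:signs}, we have $x<0<y$ on $E$. The partners $T(x)<0$ and
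$S(y)>0$ are affine with slope $-1$, so $G$ is a polynomial on $E$. Suppose
that its minimum over $E$ is negative.

By Lemma~\ref{lem:fork}(b), $G(a_1',y)\ge G(a,y)\ge0$ and
$G(x,b_1)\ge G(x,b)\ge0$. These inequalities are trivial when the fork in
question is absent. So the minimum is not on the right or bottom side of $E$.

On the top side, for $x<a_1'$,
\[
G_y(x,B_1-)=(a_1-x)\Bigl(k-\frac{B_1(x+a_1)}2\Bigr)>0 .
\]
Indeed, $x+a_1<a+a_1=2k/B_1$ if $p>0$, and $x+a_1<a_1'+a<0$ if $p=0$. So the
minimum is not on the top side. The symmetry $(x,y)\mapsto(-y,-x)$, which
exchanges the two blocks, excludes the left side.

At an interior critical point, \eqref{eq:grad} gives $x(y+T)=y(x+S)=2k$.
Differentiating \eqref{eq:grad}, we find at such a point
\[
G_{xx}=m\Bigl(1-\frac{2k}{x^2}\Bigr),\qquad
G_{yy}=m\Bigl(1-\frac{2k}{y^2}\Bigr),\qquad G_{xy}=-m,
\]
where $m=k-xy>0$. Thus
\[
G_{xx}+2G_{xy}+G_{yy}=-2km\bigl(x^{-2}+y^{-2}\bigr)<0,
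\]
and the point is not a local minimum. This contradiction completes Step~1.

\medskip\noindent
\emph{Step 2: the inequalities}
\begin{equation}\label{eq:kink}
a(B_1+B_1')\le2k,\qquad b(A_1+A_1')\le2k .
\end{equation}
Step~1 also applies to the transposed and reflected configurations. It is
therefore enough to prove the first inequality when $a<0$. Suppose that it
fails. Then $aB_1'>2k$. This forces $p'=0$, because $p'>0$ implies $aB_1'<k$.
So the support point $(a,B_1)$ is the upper right corner of $E$, and
\[
G_x(a-,B_1)=(B_1'-B_1)\Bigl(k-\frac{a(B_1+B_1')}2\Bigr)>0 .
\]
Hence $G<0$ just to the left of this corner, contrary to Step~1.

\medskip\noindent
\emph{Step 3: the remaining strips.}
Let $q>0$ and $(x,y)\in[A_1',a]\times[b,b_1]$. The inequality
$b(s+A_1)\le2k$ holds at $s=A_1'$ by \eqref{eq:kink}, and at $s=A_1$ because
$bA_1<k$. So it holds at $s=x$, and the transpose of Lemma~\ref{lem:fork}(c)
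gives $G(x,y)\ge G(x,b)\ge0$. The strip $[a_1',a]\times[b,B_1]$ is symmetric
to this one. This proves Proposition~\ref{prop:slack} for Family~I.

\subsection{Optimality of Families II and III}

The following lemma serves both families. For Family III we read $\delta=0$.

\begin{lemma}\label{lem:sweep}
Let $\pi=N_r$, with $G=0$ on its support. Suppose that for $y\in[y_0,B]$ we
have $m(x,y)=\lambda(y)(x-z(y))$ with $\lambda(y)>0$, and
\begin{equation}\label{eq:clip}
r(y)=\min\bigl\{A,\max\{z(y)+\tfrac12(y-B'),\,y-\delta\}\bigr\}.
\end{equation}
Then, for $y\ge y_0$, we have $G(x,y)\ge G(x,y_0)$ if $x\in I_{y_0}$, and
$G(x,y)\ge0$ if $x\notin I_{y_0}$.
\end{lemma}

\begin{proof}
By \eqref{eq:grad}, $G_y=\frac\lambda2\bigl[(S-z)^2-(x-z)^2\bigr]$. By
\eqref{eq:clip}, for all but finitely many $y$ one of three cases occurs:
\begin{itemize}
\item $I_y$ is centered at $z$;
\item its center is to the right of $z$, and then $l=A'$ and $S=r$;
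\item its center is to the left of $z$, and then $r=A$ and $S=l$.
\end{itemize}
In each case $I_y=\{x\in[A',A]:|x-z|\le|S-z|\}$. So $G(x,\cdot)$ decreases
while $x\notin I_y$ and increases once $x\in I_y$. If $x\notin I_{y_0}$, the
change occurs at a point of the support.
\end{proof}

\subsubsection{Family II}

Here $m=xy-k$. By \eqref{eq:tri}, on a square whose anti-diagonal
$x+y=\sigma$ belongs to the support,
\begin{equation}\label{eq:GQ}
G(x,y)=\tfrac12(x+y-\sigma)^2\bigl(k-Q_\sigma(x,y)\bigr).
\end{equation}
Under rule (II.1), this is non-negative by \eqref{eq:Fmax}. Under rule (II.2),
we have $m\ge0$ on $\Omega$, and \eqref{eq:tri} applies.

Assume rule (II.3). Put $\sigma=x_0+B'$ and $n=y_0-B'$, so that
$I_{y_0}=[x_0-n,x_0]$. The support is the union of two connected curves, which
start at $(x_0,B')$ and $(x_0,y_0)$. By \eqref{eq:GQ} and $F(x_0)=k$, the
slack has the same value at these two points. So we can take $G=0$ on the
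support. By \eqref{eq:Fmax} and \eqref{eq:GQ}, $G\ge0$ on
$I_{y_0}\times[B',y_0]$.

\medskip\noindent\emph{The region $y\ge y_0$.}
Condition \eqref{eq:clip} holds with $\lambda(y)=y$ and $z(y)=k/y$. If
$y_0<x_0+\delta$, this is the definition of $r$. If $y_0=x_0+\delta$, the
center of $I_y$ is at least $x_0-\frac n2\ge k/y_0\ge k/y$ by
\eqref{eq:edges}, which again gives \eqref{eq:clip}. Lemma~\ref{lem:sweep}
now yields $G\ge0$ for $y\ge y_0$.

\medskip\noindent\emph{The region $y<y_0$, $x<x_0-n$.}
Here $x=l(T)$ with $T\ge y_0$, and the center of $I_T$ is at most $k/T$. So
$xT\le k$. Also $0<B'+y_0\le y+T\le2T$ by Lemma~\ref{lem:II}. Hence
$x(y+T)\le2k$, and $G_x\le0$ by \eqref{eq:grad}. Therefore
$G(x,y)\ge G(x_0-n,y)\ge0$.

\medskip\noindent\emph{The region $y<y_0$, $x>x_0$.}
Here $T(x)\ge y_0$, so $x(B'+T)\ge2k$ by \eqref{eq:edges}. Thus
$G_x(x,B')\ge0$, and $G(x,B')\ge G(x_0,B')=0$. For $B'<y<y_0$,
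\[
G_y=(\sigma-x-y)\Bigl(\frac{y(x+\sigma-y)}2-k\Bigr).
\]
The first factor is negative. The second is concave in $y$, and it is
non-negative at $y_0$ by \eqref{eq:edges}. So $G(x,\cdot)$ first increases and
then decreases, and
\[
G(x,y)\ge\min\{G(x,B'),G(x,y_0)\}\ge0 .
\]

\subsubsection{Family III}

Here $m=x+\beta y-\gamma$. If $\beta<\frac12$, the support is connected, and
Lemma~\ref{lem:sweep} applies with $y_0=0$, $\lambda=1$ and
$z(y)=\gamma-\beta y$. Since $I_0\times\{0\}$ is a single point of the
support, $G\ge0$.

Let $\beta\ge\frac12$ and $n=r(0)$. If $n=0$, then $m\ge0$ and the coupling is
$M$, so \eqref{eq:tri} applies. Otherwise, on $[0,n]^2$ we evaluate $m$ at the
centroid of the triangle in \eqref{eq:tri} and obtain
\[
G(x,y)=\frac{(x+y-n)^2}{6}
\bigl[3\gamma-(1+\beta)n-(2-\beta)x-(2\beta-1)y\bigr].
\]
The bracket is at least $3\gamma-2(1+\beta)n\ge0$, which settles the case
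$n=1$.

If $n<1$, then $G(n,n)=0$, so $G$ also vanishes on the diagonal of $[n,1]^2$.
The function $m$ increases in both variables, and
\[
m(\tfrac n2,n)=\tfrac n6(2\beta-1)\ge0,\qquad
m(n,\tfrac n2)=\tfrac n6(2-\beta)\ge0 .
\]
So $G\ge0$ on $[n,1]^2$ by \eqref{eq:tri}. On the two mixed rectangles,
$G\ge0$ by \eqref{eq:rect} with $(x',y')=(n,n)$. This completes the proof of
Proposition~\ref{prop:slack}.

\subsection{Uniqueness}

An optimal coupling can be unique without being induced by a map; see
\cite{AKM} for general criteria in terms of the support. In our setting there
is a direct argument.

\begin{lemma}\label{lem:unique}
In Types \textup{I}, \textup{II} and \textup{III}, the optimal coupling is
unique.
\end{lemma}

\begin{proof}
Let $\pi$ be the coupling constructed above, and let $\tilde\pi$ be optimal.
By \eqref{eq:duality}, both are concentrated on $\{G=0\}$. Since $G\ge0$, for
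all but finitely many $x$ every zero $(x,y)$ of $G$ satisfies $G_x(x,y)=0$.
Except for at most one $x$, the affine function $m(x,\cdot)$ is not constant.
By \eqref{eq:grad}, there are then at most two zeros of $G$ above $x$. If
there are two, $m$ takes opposite nonzero values at them.

Disintegrate $\mu=\pi-\tilde\pi$ with respect to $x$. Almost every conditional
measure has total mass zero. So it is a multiple of the difference of the unit
masses at two such points, or it vanishes. Let $\mu_1$ and $\mu_2$ be the
restrictions of the total variation measure $|\mu|$ to $\{m>0\}$ and
$\{m<0\}$. It follows that $|\mu|=\mu_1+\mu_2$, that $\mu_1$ and $\mu_2$ have
the same first marginal, and that they have the same image $\tau$ under $|m|$.
The measure $\tau$ is concentrated on $(0,\infty)$. Disintegration with
respect to $y$ shows that the second marginals of $\mu_1$ and $\mu_2$ agree as
well.

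In Type III, $m$ is the sum of a function of $x$ and a function of $y$. Hence
$\int m\,d\mu_1=\int m\,d\mu_2$, which forces $\mu_1=\mu_2=0$.

In Types I and II we use $\log|xy|=\log|x|+\log|y|$. This function is
$|\mu|$-integrable, because the marginals of $|\mu|$ have bounded densities.
Its integrals against $\mu_1$ and $\mu_2$ therefore agree. Since
$xy=k\pm|m|$, with one sign for each of the two measures, we get
\[
\int\bigl(\log(k+t)-\log|k-t|\bigr)\,\tau(dt)=0 .
\]
The integrand is positive for $t>0$, because $k>0$. Hence $\tau=0$ and
$\mu=0$.
\end{proof}

\subsection{Weights of rank one and completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) follows from Proposition~\ref{prop:slack}, \eqref{eq:duality} and
Lemma~\ref{lem:unique}.

For (ii) we use the notation of Section~\ref{subsec:IV}. By Hoeffding's
covariance formula, $\E[f_1(U)f_2(V)]$ is maximal if and only if $f_1(U)$ and
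$f_2(V)$ are comonotone, and the copulas $C_{w,\theta}$ show that this can be
achieved. Both variables have continuous laws. So comonotonicity means that
they are almost surely at the same quantile level $t$, which is uniformly
distributed. Given $t$, the laws of $U$ and $V$ are
$\frac12(\delta_{u_1}+\delta_{u_2})$ and $\frac12(\delta_{v_1}+\delta_{v_2})$.
Every joint law with these marginals has the form of the integrand in the
definition of $C_{w,\theta}$. Hence the maximizers are exactly the copulas
$C_{w,\theta}$.

Put $d(t)=(u_2-u_1)(v_2-v_1)\ge0$. The copula $C_{w,\theta}$ determines, and
is determined by, the restriction of $\theta$ to $\{d>0\}$, up to null sets.
If $\{d>0\}$ is null, the maximizer is unique. Otherwise $f_1$ and $f_2$ are
quadratic, with vertices $u_0$ and $v_0$. On $\{d>0\}$ we have
$\Lambda_i(u_2)-\Lambda_i(u_1)=(u_2-u_1)\Lambda_i'(u_0)$ for $i=1,2$, and
likewise for $v$. Therefore
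\begin{equation}\label{eq:segment}
\rho_{ij}(C_{w,\theta})=\rho_{ij}(C_{w,0})
+\tfrac12\Lambda_i'(u_0)\Lambda_j'(v_0)\int_0^1\theta(t)\,d(t)\,dt .
\end{equation}
Since $\Lambda_1'=2\sqrt3$, these matrices fill a nondegenerate segment. The
integral is extreme only if $\theta=0$ almost everywhere on $\{d>0\}$ or
$\theta=1$ almost everywhere on $\{d>0\}$. Each intermediate value is taken by
infinitely many essentially different $\theta$. This proves (ii).

Finally, the compact convex set $\K$ is the intersection of its supporting
half-spaces. Its support function is continuous and the nonsingular matrices
are dense, so the nonsingular weights suffice. A point of $\K$ lies on
$\partial\K$ exactly when it maximizes some nonzero weight, which gives the
formula for $\partial\K$.
\end{proof}

\end{document}
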